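# Quantum Coins and Dice of Any Statistics: The Limits of Bose Enhancement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chow and Cohen found the conditional distribution of the faces of ideal bosonic dice after a few dice have been inspected. We show that their answer is extremal. Take any $U(k)$-invariant state of $n$ dice with $k$ faces, whatever its exchange symmetry, and inspect any number of the dice. The number of remaining dice that show the most frequently seen faces is then bounded, in the increasing convex order, by its Bose–Einstein distribution. The bound persists when the levels are split, provided that lower levels have been seen at least as often as higher ones. We also give a sharp lower bound and a criterion for equality in the upper one.

---

Inspecting one of several identical particles changes the odds for the others, even when the particles do not interact. Chow and Cohen [1] worked this out for $n$ bosons with $k$ degenerate states, or "faces", taking all symmetric states to be equally likely. Suppose that $m\ll n$ of these dice are drawn and that $N_j$ of them show face $j$. The fraction $R$ of the remaining dice that show face 1 then has the beta density

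$$f(R)\propto R^{N_1}(1-R)^{m-N_1+k-2},\qquad \langle R\rangle=\frac{N_1+1}{m+k}. \tag{1}$$

The mean is Laplace's rule of succession.

This result rests on a state count that fails once the particles have spatial degrees of freedom, interactions or split levels. No single distribution can cover all such systems. One can still ask which answers are possible, and whether any of these systems responds to evidence more strongly than ideal bosons do. Known bunching inequalities, reviewed in Section V, concern unconditional probabilities. They do not settle the question, because a conditional probability is a ratio of two of them.

In this paper we turn Eq. (1) into a sharp inequality, valid for every exchange symmetry, every $U(k)$-invariant interaction, every temperature and all $m<n$. We begin with two elementary cases. The general theorem is stated in Section IV and its proof is completed in the appendix.

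## I. Fair and loaded quantum dice

A quantum die is a particle with $k\ge2$ internal states. Once all other degrees of freedom are traced out, $n$ dice are described by a density matrix on $(\mathbb C^k)^{\otimes n}$. We call the dice *fair* if their density matrix $\rho_0$ commutes with $U^{\otimes n}$ for every $U\in U(k)$. We call them *loaded* if their density matrix is

$$\rho\propto\tau^{\otimes n}\rho_0,\qquad \tau={\rm diag}(\tau_1,\dots,\tau_k),\quad \tau_j>0, \tag{2}$$

with $\rho_0$ fair. Fair dice are the case of equal $\tau_j$.

Let $M_j$ count the dice that show face $j$. If $H_0$ is any $U(k)$-invariant Hamiltonian, the thermal state of $H_0+\sum_j\epsilon_jM_j$ has the form (2), with $\tau_j=e^{-\epsilon_j/T}$. Nothing is assumed about the behavior of $\rho_0$ under exchange.

Let $\Pi_M$ project onto the states with occupation numbers $M=(M_1,\dots,M_k)$. The probability of $M$ is proportional to $w(M)\prod_j\tau_j^{M_j}$, where $w(M)={\rm Tr}\,\rho_0\Pi_M$. Some examples follow.

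- For the ideal bosons of Ref. [1], $w$ is constant.
- For independent distinguishable dice, $w\propto1/\prod_jM_j!$.
- For ideal fermions in $g$ degenerate orbitals, $w\propto\prod_j\binom g{M_j}$. When $n=kg$ they form a *closed shell*, and every $M_j$ equals $n/k$.
- If all states whose exchange symmetry is a given Young diagram $\lambda$ are equally likely, $w$ is proportional to the Kostka number $K_{\lambda M}$. This counts the semistandard tableaux of shape $\lambda$ and content $M$.

We shall need only one property of $w$.

> **(W)** For each pair $i\ne j$, with the other occupation numbers fixed, $w(M)$ is a nonincreasing function of $|M_i-M_j|$.

To prove (W), fix the other occupation numbers. The corresponding subspace carries a representation of the $SU(2)$ that rotates faces $i$ and $j$, with $J_z=(M_i-M_j)/2$. The matrix $\rho_0$ preserves this subspace and commutes with this $SU(2)$. By Schur's lemma it acts there as $\bigoplus_J{\bf 1}_{2J+1}\otimes\sigma_J$ with $\sigma_J\ge0$. Hence

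$$w(M)=\sum_{J\ge|M_i-M_j|/2}{\rm Tr}\,\sigma_J ,$$

which gives (W). In particular $w$ is symmetric under permutations of the faces.

Now draw $m<n$ dice at random, without replacement, and read their faces. The counts $N=(N_1,\dots,N_k)$ form the *record*, which we assume has nonzero probability. Its likelihood is $\prod_j\binom{M_j}{N_j}/\binom nm$. There remain $\ell=n-m$ dice, with occupation numbers $X=M-N$. By Bayes' formula their conditional distribution is

$$P(X)=\frac{w(N+X)\,B(X)}{\langle w\rangle_B},\qquad B(X)\propto\prod_{j=1}^k\binom{X_j+N_j}{N_j}\tau_j^{X_j}. \tag{3}$$

Here $B$ is normalized on the vectors with $X_j\ge0$ and $\sum_jX_j=\ell$, and it is the answer for ideal bosons. The binomial coefficient counts the ways to place $X_j$ bosons in $N_j+1$ levels. Thus $B$ is also the canonical distribution of an ideal gas of $\ell$ bosons in which face $j$ consists of $N_j+1$ levels, each of weight $\tau_j$.

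## II. Conditional probabilities: The last die

**(I)** All the dice but one have been inspected, and no face has appeared more often than face 1. How large can the probability $p_1$ be that the last die shows face 1?

Let $e_j$ be the $j$th unit vector. Equation (3) gives $p_j\propto(N_j+1)\,\tau_j\,w(N+e_j)$. Since $N_1\ge N_j$, property (W) gives $w(N+e_1)\le w(N+e_j)$. Therefore

$$p_1\le\frac{(N_1+1)\tau_1}{\sum_j(N_j+1)\tau_j}, \tag{4}$$

which is the bosonic value.

One might guess that $p_1$ grows steadily as the exchange symmetry approaches that of bosons. It does not. Take six fair dice with $k=3$ and the record $N=(2,2,1)$. The relevant Kostka numbers are those of contents $(3,2,1)$ and $(2,2,2)$.

- For $\lambda=(3,3)$ they are 1 and 1, so $p_1=3/8$.
- For $\lambda=(4,2)$ they are 2 and 3, so $p_1=1/3$.
- For bosons, $\lambda=(6)$, they are 1 and 1, so $p_1=3/8$.

These diagrams increase in the dominance order, but the probabilities are not monotone. We must therefore compare each system with bosons directly.

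## III. Conditional probabilities: Loaded quantum coins

**(II)** Let $k=2$, $\tau_1\ge\tau_2$ and $N_1\ge N_2$, with any number of coins remaining. How does the distribution of $X_1$ compare with the bosonic one?

We show that every nondecreasing convex function $\varphi$ satisfies

$$\langle\varphi(X_1)\rangle_P\le\langle\varphi(X_1)\rangle_B. \tag{5}$$

Inequality (5) for all such $\varphi$ is what is meant by domination in the *increasing convex order*.

Put $d=|M_1-M_2|$ and $x_\pm=(n\pm d)/2$. If the configuration $M=(x_-,x_+)$ has positive probability under $B$, so does $(x_+,x_-)$. For $d>0$ the odds of the first against the second are

$$\frac{q(x_-)}{q(x_+)},\qquad q(x)=\Big(\frac{\tau_1}{\tau_2}\Big)^{x}\binom x{N_1}\Big/\binom x{N_2}\quad(x\ge N_2). \tag{6}$$

Up to a constant, $q(x)$ equals $(\tau_1/\tau_2)^x\prod_{i=N_2}^{N_1-1}(x-i)$, so it is nondecreasing. The odds are therefore at most 1, and they do not increase with $d$. Let $p(d)$ be the conditional probability that $M_1=x_+$, with the convention $p(0)=1/2$. Then $p(d)\ge1/2$, and $p$ is nondecreasing.

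Write $\varphi_\pm=\varphi(x_\pm-N_1)$. The conditional mean of $\varphi(X_1)$ given $d$ is

$$\gamma(d)=\tfrac12(\varphi_++\varphi_-)+\big(p(d)-\tfrac12\big)(\varphi_+-\varphi_-). \tag{7}$$

The first term is nondecreasing in $d$ because $\varphi$ is convex. The second is a product of two nonnegative nondecreasing factors. By (W), on the other hand, $w$ is a nonincreasing function of $d$. If $d$ and $d'$ are drawn independently under $B$, then

$$\langle w\gamma\rangle_B-\langle w\rangle_B\langle\gamma\rangle_B=\tfrac12\big\langle[w(d)-w(d')]\,[\gamma(d)-\gamma(d')]\big\rangle\le0. \tag{8}$$

Dividing by $\langle w\rangle_B$ proves (5).

Call faces $i$ and $j$ *alike* if $\tau_i=\tau_j$ and $N_i=N_j$. If the two faces are not alike, then $q(x_-)<q(x_+)$ for $d>0$, so $p(d)>1/2$. If $\varphi$ is also strictly increasing, then so is $\gamma$. Equality in (8) then forces $w$ to be constant on the support of $B$, which means that $P=B$.

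## IV. Conditional probabilities: The quantum casino

We now allow any number of faces.

**(III)** The faces are numbered so that

$$\tau_1\ge\dots\ge\tau_k,\qquad N_1\ge\dots\ge N_k. \tag{9}$$

For $1\le s<k$, let $Y_s=X_1+\dots+X_s$ count the remaining dice that show one of the $s$ leading faces. What are the limits on the distribution of $Y_s$?

For fair dice, (9) is only a choice of labels and *every* record is allowed. For loaded dice it says that lower levels have been seen at least as often as higher ones.

> **Theorem.** Let $w\ge0$ satisfy (W), let $P$ and $B$ be given by (3), and assume (9). For every $1\le s<k$ and every nondecreasing convex function $\varphi$ on the real line,
> $$\varphi\Big(\frac{sn}k-N_1-\dots-N_s\Big)\ \le\ \langle\varphi(Y_s)\rangle_P\ \le\ \langle\varphi(Y_s)\rangle_B . \tag{10}$$
> The upper bound is attained by ideal bosons. The lower bound is attained by a closed shell whenever $k$ divides $n$ and $N_1\le n/k$.
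>
> If the faces are not all alike and $\varphi$ is strictly increasing, equality holds in the upper bound if and only if $P=B$.

The lower bound is the easy half. Take $i<j$, and condition on $|M_i-M_j|$ and on the other occupation numbers. The two remaining configurations have the same $w$, so the odds (6) show that $\langle M_i\rangle_P\ge\langle M_j\rangle_P$. Hence $\langle M_1+\dots+M_s\rangle_P\ge sn/k$, and Jensen's inequality finishes the argument. The upper bound and the equality criterion are proved in the appendix.

For fair dice the upper bound is explicit. Put $\alpha=\sum_{j\le s}(N_j+1)$ and $\beta=m+k-\alpha$. Counting bosonic states gives

$$B(Y_s=y)=\binom{y+\alpha-1}{y}\binom{\ell-y+\beta-1}{\ell-y}\Big/\binom{\ell+m+k-1}{\ell}. \tag{11}$$

This is the beta-binomial distribution, a binomial whose success probability has the beta distribution with parameters $\alpha,\beta$. Three consequences hold for all fair dice.

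- *The rule of succession.* The probability that the next die shows the leading face is $\langle R\rangle$, where $R=X_1/\ell$. It obeys
$$\frac{n/k-N_1}{n-m}\le\langle R\rangle\le\frac{N_1+1}{m+k}. \tag{12}$$
When $k$ divides $n$ and $N_1\le n/k$, mixtures of the two extremal states realize every value in this interval.

- *Runs.* The sequence $\binom yr$ is nondecreasing and convex in $y$. The probability that the next $r$ dice all show one of the $s$ leading faces is therefore
$$\frac{\big\langle\binom{Y_s}r\big\rangle_P}{\binom\ell r}\le\prod_{i=0}^{r-1}\frac{\alpha+i}{m+k+i}. \tag{13}$$

- *Many dice.* Let $n\to\infty$ with the record fixed, along any sequence of fair states. Every limiting distribution of $R$ satisfies
$$\varphi(1/k)\le\langle\varphi(R)\rangle\le\int_0^1\varphi(R)f(R)\,dR, \tag{14}$$
where $f$ is the density (1) of Chow and Cohen.

Some natural classical rules are thus out of reach of fair quantum dice. Jeffreys' rule $(N_1+\frac12)/(m+\frac k2)$ violates (12) whenever $N_1>m/k$, and so already after one draw.

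## V. Discussions

The link between Bose–Einstein statistics, Laplace's rule and the Pólya urn is well known; see Refs. [2,3]. In particular, Eq. (11) is not new. Gottlieb [4] obtained the large-$n$ states of bosons with split levels and mean-field interactions. These works compute the distributions of particular models, whereas the theorem bounds all fair and loaded states at once.

The closest inequalities known to us involve no record and no loading. Geller and Knill [5] showed that, after a Haar-random interferometer, the probability that all particles land in a given set of modes is largest for perfectly indistinguishable bosons. This is the case $m=0$, $r=n$ of Eq. (13). Without the random interferometer, indistinguishable bosons need not bunch the most [6].

Sra [7] proved the conjecture of Cuttler, Greene and Skandera [8] that normalized Schur polynomials increase with the dominance order. McSwiggen and Sahi [9] extended this to Jack and Macdonald polynomials. Sra's inequality gives the upper bound in (10) for fair dice with $m=0$ and $\varphi(y)=e^{\theta y}$. The theorem goes further in three directions: it allows conditioning, split levels, and every nondecreasing convex $\varphi$. References [5,7] also compare two non-bosonic states with each other, which our theorem does not do. Section II shows that monotonicity in the dominance order fails after conditioning.

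Several of our tools are standard. For Kostka numbers, (W) is their classical monotonicity in the content [10]. Equation (8) is Chebyshev's covariance inequality. The use of total positivity to preserve convexity is due to Karlin [11], and the lemma in the appendix is a statement of stochastic convexity in the sense of Ref. [12]. Close to that lemma are Sütő's proof that mean Bose occupation numbers increase with particle number [13], and the concavity results of Shanthikumar and Yao for closed queueing networks [14].

Because the proof uses only (W), it also covers some systems without $U(k)$ symmetry. Any weight $w=\prod_j\chi(M_j)$ with $\chi$ a log-concave sequence qualifies. Examples are Gentile's statistics, which caps each occupation number, and bosons with a repulsive energy proportional to $\sum_jM_j^2$.

Rotational invariance alone is not enough, which matters for the spin-1 experiment proposed in Ref. [1]. Consider a condensate fully polarized along a uniformly random axis. Given the axis, an atom has $F_z=1$ with probability $c^2$, where $c$ is uniform on $[0,1]$. After one such atom is found, the next has $F_z=1$ with probability $\langle c^4\rangle/\langle c^2\rangle=3/5$. This exceeds the bound $1/2$ of Eq. (12), so such a measurement would certify that $U(3)$ symmetry is broken.

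Neither ordering in (9) can be simply dropped. Two coins in a singlet violate (5), with $\varphi(y)=y$, if $m=0$ and $\tau_1<\tau_2$. They also violate it if $\tau_1=\tau_2$ and $N=(0,1)$. For loaded dice, we do not know whether it suffices that each of the first $s$ faces lead each of the others, with no common ordering inside the two groups.

## APPENDIX

We first show that an ideal Bose gas fills its lower levels convexly as particles are added. We then use this fact to lift the result for coins to any number of faces.

A monotone convex sequence on $\{0,\dots,\ell\}$ extends piecewise linearly to the real line, and strict monotonicity is preserved. We do not distinguish between the sequence and its extension. For a sequence $F$, write $\nabla^-F=F(t)-F(t-1)$ and $\nabla^+F=F(t+1)-F(t)$, where $t\ge1$.

### A. Adding particles to an ideal Bose gas

Let $t$ bosons occupy finitely many levels with weights $z_i>0$. The configuration $(n_i)$ has probability $\prod_iz_i^{n_i}/h_t$. Here $h_t$ is the complete homogeneous symmetric polynomial of degree $t$ in the weights, and $h_t=0$ for $t<0$.

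Divide the levels into nonempty groups $A$ and $\bar A$ such that $z_i\ge z_j$ whenever $i\in A$ and $j\in\bar A$. Let $Z_t$ and $\bar Z_t=t-Z_t$ be the occupations of the two groups.

> **Lemma.** If $\varphi$ is nondecreasing and convex, so is $\Phi(t)=\langle\varphi(Z_t)\rangle$. If $\psi$ is nonincreasing and convex, so is $\Psi(t)=\langle\psi(\bar Z_t)\rangle$. In both cases strict monotonicity is inherited.

*Proof.* For any positive weights, every minor of the matrix $(h_{t-x})_{t,x\ge0}$ is nonnegative. Indeed, by the Jacobi–Trudi identity each minor is zero or a skew Schur polynomial, which has nonnegative coefficients [10, Sec. I.5]. Multiplying rows and columns by positive numbers preserves this property.

*Step 1: the mean $u(t)=\langle Z_t\rangle$ is convex.* Put $a_r(t)=h_{t-r}/h_t$. The probability that $n_i\ge r$ is $z_i^ra_r(t)$, so

$$\langle n_i\rangle=\sum_{r\ge1}z_i^r\,a_r(t). \tag{15}$$

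The matrix with rows $t$, columns $r$ and entries $a_r(t)$ has nonnegative minors, and $a_0\equiv1$. Its $2\times2$ minors containing column 0 give $\nabla^\pm a_r\ge0$. Its $3\times3$ minors with rows $t-1,t,t+1$ and columns $0<r<r'$ give

$$\nabla^-a_r\,\nabla^+a_{r'}\ge\nabla^+a_r\,\nabla^-a_{r'}. \tag{16}$$

Fix $t$ and put $c_r=\nabla^+a_r-\nabla^-a_r$. Suppose that $c_r>0$. Then $\nabla^+a_r>0$, and for $r'>r$ Eq. (16) gives

$$\nabla^+a_r\,\nabla^+a_{r'}\ge\nabla^-a_r\,\nabla^+a_{r'}\ge\nabla^+a_r\,\nabla^-a_{r'}.$$

Hence $c_{r'}\ge0$. Moreover $c_{t+1}=1/h_{t+1}>0$, and $c_r=0$ for $r>t+1$.

Let $r_0$ be the first index with $c_{r_0}>0$. The coefficients before it are nonpositive and those after it are nonnegative. Therefore

$$Q(z)=\sum_{r\ge1}c_r\,z^{r-r_0}$$

is nondecreasing for $z>0$.

By (15), the second difference of $\langle n_i\rangle$ is $z_i^{r_0}Q(z_i)$. These second differences sum to zero, because $\sum_i\langle n_i\rangle=t$. If $Q(z_i)\ge0$ throughout $A$, their sum over $A$ is nonnegative. Otherwise $Q(z_j)<0$ throughout $\bar A$, and their sum over $A$ is positive. Thus $u$ is convex, and $\bar u(t)=t-u(t)$ is concave.

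*Step 2: from the mean to convex functions.* The probability that $Z_t=x$ is

$$\pi(t,x)=h_x(A)\,h_{t-x}(\bar A)/h_t,$$

where the arguments indicate which weights are used. This matrix also has nonnegative minors.

Multiply rows $t-1$ and $t$ of $\pi$ by the matrix with rows $(1,\varphi(x))$. The Cauchy–Binet formula gives

$$\nabla^-\Phi=\sum_{x<x'}\big[\pi(t-1,x)\pi(t,x')-\pi(t-1,x')\pi(t,x)\big]\,\big[\varphi(x')-\varphi(x)\big]\ge0.$$

For $x=0$ and $x'=t$, the first bracket equals $\pi(t-1,0)\pi(t,t)>0$. So $\Phi$ is strictly increasing if $\varphi$ is. In particular $\nabla^\pm u>0$.

Next multiply rows $t-1,t,t+1$ of $\pi$ by the matrix with rows $(1,x,\varphi(x))$. The $3\times3$ minors of the latter are nonnegative because $\varphi$ is convex. Cauchy–Binet now gives

$$\nabla^-u\,\nabla^+\Phi\ge\nabla^+u\,\nabla^-\Phi .$$

Since $\nabla^+u\ge\nabla^-u>0$ and $\nabla^-\Phi\ge0$, we obtain $\nabla^+\Phi\ge\nabla^-\Phi$.

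The same two computations apply to $\bar Z_t$. They show that $\Psi$ is nonincreasing, strictly so if $\psi$ is strictly decreasing, that $\nabla^\pm\bar u>0$, and that

$$\nabla^-\bar u\,\nabla^+\Psi\ge\nabla^+\bar u\,\nabla^-\Psi .$$

This time $\nabla^+\bar u\le\nabla^-\bar u$ and $\nabla^-\Psi\le0$. Again $\nabla^+\Psi\ge\nabla^-\Psi$. ∎

### B. The upper bound

We use induction on $k$, for all $n$, $N$, $\tau$ and $w$ at once. The case $\ell=0$ is trivial, and $k=2$ is Section III. Let $k\ge3$ and $\ell\ge1$.

For functions on $\{0,\dots,\ell\}$ define

$$(F_s\varphi)(t)=\langle\varphi(Y_s)\mid Y_{k-1}=t\rangle_B\quad(1\le s\le k-2),$$

$$(G\varphi)(y)=\langle\varphi(Y_{k-1})\mid Y_1=y\rangle_B .$$

Both operators preserve the class of nondecreasing convex functions, and both preserve strict increase within it.

- For $F_s$, use the Bose gas description of $B$ that follows Eq. (3). Given $Y_{k-1}=t$, faces $1,\dots,k-1$ hold an ideal gas of $t$ bosons. Apply the first part of the lemma, with $A$ the levels of faces $1,\dots,s$.
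- For $G$, faces $2,\dots,k$ hold $t=\ell-y$ bosons, and $Y_{k-1}=\ell-X_k$. Apply the second part of the lemma, with $\psi(x)=\varphi(\ell-x)$ and $\bar A$ the levels of face $k$. The result is nonincreasing and convex in $t$, hence nondecreasing and convex in $y$.

Now condition $P$ on $X_k$. The distribution of the first $k-1$ occupation numbers again has the form (3). Its weight satisfies (W), the ordering (9) still holds, and its bosonic counterpart is $B$ conditioned on the same value of $X_k$. Applying the induction hypothesis and averaging over $X_k$ gives

$$\langle\varphi(Y_s)\rangle_P\le\langle(F_s\varphi)(Y_{k-1})\rangle_P\qquad(1\le s\le k-2). \tag{17}$$

Similarly, condition on $X_1=y$. Apply the induction hypothesis to faces $2,\dots,k$, with leading faces $2,\dots,k-1$ and the function $\varphi(y+\cdot)$. This gives

$$\langle\varphi(Y_{k-1})\rangle_P\le\langle(G\varphi)(Y_1)\rangle_P . \tag{18}$$

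Put $\varphi_i=(F_1G)^i\varphi$. Each $\varphi_i$ is nondecreasing and convex, so (18) and (17) may be applied alternately:

$$\langle\varphi_i(Y_{k-1})\rangle_P\le\langle(G\varphi_i)(Y_1)\rangle_P\le\langle\varphi_{i+1}(Y_{k-1})\rangle_P . \tag{19}$$

The operator $F_1G$ is a stochastic matrix on $\{0,\dots,\ell\}$, namely that of a two-block Gibbs sampler. All its entries are positive: from any value of $Y_{k-1}$ one can reach $Y_1=0$, and from $Y_1=0$ one can reach any value of $Y_{k-1}$. By the tower property of conditional expectations, the distribution of $Y_{k-1}$ under $B$ is stationary.

The convergence theorem for finite Markov chains shows that $\varphi_i$ tends to the constant $\langle\varphi(Y_{k-1})\rangle_B$. Letting $i\to\infty$ in (19) proves the upper bound for $s=k-1$.

For $s\le k-2$, combine (17) with the case just proved:

$$\langle\varphi(Y_s)\rangle_P\le\langle(F_s\varphi)(Y_{k-1})\rangle_P\le\langle(F_s\varphi)(Y_{k-1})\rangle_B=\langle\varphi(Y_s)\rangle_B . \tag{20}$$

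This completes the induction.

### C. The case of equality

If $P=B$, equality is immediate. For the converse we again use induction on $k$, starting from the end of Section III. Let $k\ge3$, let $\varphi$ be strictly increasing, and suppose that the faces are not all alike.

By (20), we may replace $\varphi$ with $F_s\varphi$ and assume that $s=k-1$. The chain (19) then begins at its own limit, so every step in it is an equality. The functions $\varphi$ and $G\varphi$ are strictly increasing, so the induction hypothesis applies to each conditional inequality used in the first two steps.

Write $W(X)=w(N+X)$. We obtain two statements.

(a) If faces $1,\dots,k-1$ are not all alike, $W$ depends only on $X_k$.

(b) If faces $2,\dots,k$ are not all alike, $W$ depends only on $X_1$.

For (a), the conditional forms of $P$ and $B$ agree on each slice $X_k=x$ of positive $P$-probability, so $W$ is constant there. On the other slices $W$ vanishes. Statement (b) follows in the same way.

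The two groups of faces overlap, so at least one of (a) and (b) applies.

- If both apply, $W$ depends only on $X_k$ and also only on $X_1$.
- If only (a) applies, faces 2 and $k$ are alike. The symmetry of $w$ then shows that $W$ depends only on $X_k$ and also only on $X_2$.
- If only (b) applies, faces 1 and 2 are alike. Then $W$ depends only on $X_1$ and also only on $X_2$.

In each case there are two different faces $i$ and $j$ such that $W$ is a function of $X_i$ alone and also a function of $X_j$ alone. Every slice $X_i=x$ contains a point with $X_j=0$, because the other $\ell-x$ dice can be placed on a third face. Hence $W$ is constant and $P=B$. This completes the proof of the theorem.
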